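\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Tmin}{T_{\rm min}}

\title{Invariant contact forms with large systolic ratio in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vialaret proved that on a three-dimensional Seifert bundle with non-zero Euler number, the contact forms invariant under the circle action satisfy a systolic inequality. We show that this fails in every dimension $2n+1\geq 5$, already for free circle actions on the standard contact sphere. More precisely, we consider the link of a weighted homogeneous isolated singularity with a linear action of a torus of dimension at most $n-1$. We prove that the systolic ratio is bounded on invariant contact forms if and only if some circle subgroup acts transversely to the contact structure. The proof rests on an invariant version of the plug of Abbondandolo, Bramham, Hryniewicz, Salom\~ao and of Sa\u{g}lam. The new plug is modelled on a cone that reaches down to the zero level of the moment map, and a Liouville flow allows us to fill almost all of the manifold with such cones.
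\end{abstract}

\maketitle

\section{Introduction}
A systolic inequality bounds the length of the shortest closed geodesic by the volume. Symmetry often makes such inequalities stronger. On the two-sphere, Croke \cite{croke} bounded the square of this length by a multiple of the area, and the best constant is unknown. Among spheres of revolution, the best constant is $\pi$ and it is attained by the Zoll metrics \cite{revolution}.

Geodesic flows are examples of Reeb flows, and the same questions can be asked in contact geometry \cite{APB}. Let $(V,\xi)$ be a closed connected co-oriented contact manifold of dimension $2n+1$. By a \emph{contact form on $(V,\xi)$} we mean a 1-form $\alpha$ that defines $\xi$ with its co-orientation. We write $\Tmin(V,\alpha)$ for the least period of a closed orbit of its Reeb vector field and $\vol(V,\alpha)$ for the integral of $\alpha\wedge(d\alpha)^n$. The \emph{systolic ratio} of $\alpha$ is
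$$\rho(V,\alpha):=\frac{\Tmin(V,\alpha)^{n+1}}{\vol(V,\alpha)}.$$
Zoll contact forms maximize $\rho$ locally \cite{3sphere,AB}, but there is no global bound on any contact manifold. This was shown by Abbondandolo, Bramham, Hryniewicz and Salom\~ao in dimension three \cite{3sphere,general} and by Sa\u{g}lam in all dimensions \cite{saglam}. In dimension three, Geiges, Hedicke and Sa\u{g}lam have since produced Bott-integrable contact forms with large systolic ratio \cite{GHS}.

The picture changes if we fix a circle action and allow only invariant contact forms. When the action is transverse to $\xi$, a bound on $\rho$ is elementary in every dimension, see \cite{APB} and Proposition \ref{transverse} below. Vialaret \cite{vialaret} discovered that in dimension three transversality is not needed: on a Seifert bundle with non-zero Euler number, $\rho$ is bounded on the set of all invariant contact forms. Sharp constants for tight forms on circle bundles over $S^2$ are found in \cite{vialaret2}. For instance, $\rho$ is bounded on the contact forms on $S^3\subset\C^2$ that are invariant under $(z_0,z_1)\mapsto(e^{i\theta}z_0,e^{-i\theta}z_1)$. To our knowledge, it has been open whether these results extend to higher dimensions.

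We show that they do not, and we determine when a systolic inequality holds on a large class of manifolds. The class consists of the links of weighted homogeneous isolated singularities. It contains the standard spheres, the Brieskorn manifolds, the unit cotangent bundles of spheres and the Boothby--Wang bundles of projective submanifolds of $\C P^r$. If a torus of dimension $1\leq k\leq n-1$ acts linearly on such a link of dimension $2n+1$, then $\rho$ is bounded on invariant contact forms \emph{if and only if} some circle subgroup is transverse to $\xi$, see Theorem \ref{main}. In particular, for $n\geq2$, a linear circle action on $S^{2n+1}$ forces a systolic inequality exactly when its weights are all positive or all negative, see Corollary \ref{spheres}.

Our strategy comes from \cite{3sphere,general,saglam}. One starts from a contact form whose Reeb flow is periodic on most of the manifold, and inserts \emph{plugs} there. A plug is made from two commuting Hamiltonians. The first is a slow rotation of high order $N$. The second removes most of the volume, and its support consists of pieces that are permuted by the rotation. An orbit through these pieces returns quickly, but it has to return $N$ times before it can close up.

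The plugs of these papers are built from small balls and cannot be made invariant by simply spreading the balls along the orbits. Indeed, if $X$ generates a circle action, then each critical point of $K=\alpha(X)$ with $K\neq0$ lies on a closed Reeb orbit of period at most $|K|$. Shrinking $\alpha$ inside an invariant region that stays away from $\{K=0\}$ thus creates a small local minimum of $|K|$, and hence a short orbit. We therefore build the plug on a cone whose tip lies at the zero level of $K$, see Sections \ref{hamiltonians} and \ref{plugsection}. A single such plug settles a first example on the sphere. In Section \ref{links}, we use an invariant monomial and its Liouville flow, in the spirit of Biran's decomposition \cite{biran}, to fill a link with disjoint cones up to arbitrarily small volume.

Two cases are not covered. We do not treat actions on contact manifolds other than links, and we do not treat tori of dimension $k=n$. For $k=n=1$ our criterion is false, by Vialaret's theorem.

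\section{Invariant contact forms and hypersurfaces in the symplectization}
In this section we recall two elementary facts. The first one concerns circle actions. Let $\R/\Z$ act non-trivially on a closed connected contact manifold $(V,\xi)$, with generator $X$. Let $\alpha$ be an invariant contact form on $(V,\xi)$ and put $K:=\alpha(X)$. Invariance gives
$$\imath_Xd\alpha=-dK.$$
If $K$ vanished identically, this would force $X=0$. At a critical point of $K$ with $K\neq0$, the Reeb vector field equals $X/K$ along the whole orbit of the action. So this orbit is a closed Reeb orbit of period at most $|K|$. Applying this to a maximum of $|K|$, we see that $\rho$ is defined for every invariant contact form. The action is called \emph{transverse} if $X$ is nowhere tangent to $\xi$, that is, if $K$ has no zeros.

\begin{prop}\label{transverse}
If the action is transverse, then $\rho$ is bounded on the invariant contact forms on $(V,\xi)$.
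\end{prop}
\begin{proof}
After reversing the action we may assume $K>0$. The form $\alpha_1:=\alpha/K$ is the unique contact form on $(V,\xi)$ with $\alpha_1(X)=1$, so it does not depend on $\alpha$. We have $\Tmin(V,\alpha)\leq\min K$ and $\vol(V,\alpha)\geq(\min K)^{n+1}\vol(V,\alpha_1)$. Hence $\rho(V,\alpha)\leq1/\vol(V,\alpha_1)$.
\end{proof}

The second fact lets us describe contact forms by Hamiltonians. Let $\beta$ be a contact form on a manifold $E$, not necessarily compact. On $(0,\infty)\times E$, with first coordinate $h$, we consider the Liouville form $\Lambda=h\beta$ and the vector field $Y$ given by $\imath_Yd\Lambda=\Lambda$. Its flow rescales $h$. Our sign convention for Hamiltonian vector fields is $\imath_{X_H}d\Lambda=-dH$.

\begin{lem}\label{dictionary}
Let $H$ be a smooth function on $(0,\infty)\times E$ with $H\geq h$ and $dH(Y)>0$. Assume that for each $x\in E$ we have $H(h,x)=h$ for small $h$. Then $\{H=1\}$ is the graph of a smooth function $f:E\to(0,1]$. The Reeb trajectories of $f\beta$ are, up to parametrization, the projections of the trajectories of $X_H$ on this graph. The Reeb time of such a trajectory is the integral of $dH(Y)$ with respect to the time of $X_H$.
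\end{lem}
\begin{proof}
Each function $H(\cdot,x)$ has positive derivative and increases from $0$ to $\infty$, and $H(1,x)\geq1$. This gives $f$. The restriction of $\Lambda$ to the graph is $f\beta$. The vector field $X_H$ spans the kernel of $d\Lambda$ on the graph, and $\Lambda(X_H)=d\Lambda(Y,X_H)=dH(Y)$.
\end{proof}

\section{Hamiltonians on a cone}\label{hamiltonians}
We now describe the local model and construct the Hamiltonian behind the plug. We fix integers $1\leq k\leq n-1$, positive numbers $L,s_0,a$ and real numbers $b_i<b_i'$ for $i=2,\dots,k$. We put
$$\Delta:=\{p\in\R^k\,|\,p_1=1,\ b_i<p_i<b_i'\text{ for }i\geq2\},\qquad \mathbb{B}:=\{z\in\C^{n-k}\,|\,\pi|z|^2<a\}.$$
For $k=1$ the set $\Delta$ is a point. We consider the manifold
\begin{equation}\label{D}
D:=\R/L\Z\times(0,s_0)\times\Delta\times\mathbb{B}
\end{equation}
with points $x=(t,s,p,z)$ and its Lebesgue measure. On $D\times\R^k$, with last coordinate $\varphi$, we consider the form
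\begin{equation}\label{beta}
\beta:=dt+s\,(p\cdot d\varphi+\lambda_0),
\end{equation}
where $\lambda_0=\frac12\sum(x_jdy_j-y_jdx_j)$ is the standard primitive on any $\C^m$.

On $(0,\infty)\times D\times\R^k$ we introduce
$$\mu:=hs\,p\in\R^k,\qquad w:=\sqrt{hs}\,z\in\C^{n-k}.$$
Then $(h,t,\mu,\varphi,w)$ are coordinates and
$$\Lambda=h\beta=h\,dt+\mu\cdot d\varphi+\lambda_0(w).$$
In particular $\beta$ is a contact form. Below, $\partial_h$ refers to these coordinates. Thus $\dot t=\partial_hH$ along the flow of any Hamiltonian $H$.

Since $n-k\geq1$, we may write $w_1=\sqrt{J/\pi}\,e^{2\pi i\psi}$ with $\psi\in\R/\Z$. Then $\psi$ is also the angle of $z_1$, and $X_J=\partial_\psi$. Let $\mathcal L$ be the finite family consisting of the functions
$$s_0h-\mu_1,\qquad a\mu_1-\pi|w|^2,\qquad J,\qquad \mu_i-b_i\mu_1,\quad b_i'\mu_1-\mu_i\quad(i\geq2).$$
Each $\ell\in\mathcal L$ satisfies $\ell(h,x)=h\,\ell(1,x)$, and $\ell(1,x)>0$ for almost every $x\in D$. Only the first of them depends on $h$ in the new coordinates, and it is increasing in $h$.

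\begin{lem}\label{hamiltonian}
For every $\epsilon>0$ there is a smooth function $H=H(h,x)$, independent of $\varphi$, with the following properties.
\begin{enumerate}[label=\textrm{(h\arabic*)}]
\item\label{h1} $H\geq h$ and $dH(Y)\geq h$. For each $x$, we have $H(h,x)=h$ for small $h$.
\item\label{h2} $H(1,x)=1$ outside a compact subset of $D$.
\item\label{h3} The set $\{x\in D\,|\,H(\epsilon,x)\leq1\}$ has measure less than $\epsilon$.
\item\label{h4} Let a trajectory of $X_H$ on $\{H=1\}$ be defined on $[0,T]$, $T>0$. If its end points have the same projection to $D$, then the integral of $dH(Y)$ along it is at least $L/2$.
\end{enumerate}
\end{lem}
\begin{proof}
We use a small number $\delta>0$ and a large integer $N$, which will be chosen in this order. We fix a smooth non-decreasing function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and we put
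$$\Phi_\delta:=\prod_{\ell\in\mathcal L}\chi(\ell/\delta).$$
Then $d\Phi_\delta(Y)\geq0$ and
\begin{equation}\label{dh}
0\leq\partial_h\Phi_\delta\leq M_\delta:=s_0\max\chi'/\delta.
\end{equation}
Moreover $\Phi_{\delta/3}=1$ on a neighbourhood of the support of $\Phi_\delta$. We pick a smooth function $\gamma:\R/\Z\to[0,1]$ with $\gamma(0)=0$ and $\gamma=1$ on $[\delta,1-\delta]$. Where $w_1\neq0$, we define the angle
$$\sigma:=N\psi-t/L\in\R/\Z.$$
Now we put
$$H_+:=\frac{J}{NL}\,\Phi_{\delta/3},\qquad H_-:=\gamma(\sigma)\,\Phi_\delta,\qquad H:=h+H_++H_-.$$
The function $H_-$ is smooth because $\Phi_\delta$ vanishes near $w_1=0$. The term $H_+$ is the slow rotation, and $H_-$ removes the volume.

Both $H_+$ and $H_-$ are non-negative. They are non-decreasing along $Y$, since $Y$ annihilates $t$ and $\psi$, and they vanish for small $h$. This gives \ref{h1}.

If $H(1,x)>1$, then $\ell(1,x)\geq\delta/3$ for all $\ell\in\mathcal L$. So $s\leq s_0-\delta/3$, and each of $s(a-\pi|z|^2)$, $s(p_i-b_i)$ and $s(b_i'-p_i)$ is at least $\delta/3$. These inequalities define a compact subset of $D$, which gives \ref{h2}.

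Next, assume that
\begin{equation}\label{good}
\ell(1,x)\geq2\sqrt\delta\ \text{ for all }\ell\in\mathcal L\qquad\text{and}\qquad\sigma(x)\in[\delta,1-\delta].
\end{equation}
Then $H_-(\sqrt\delta,x)=1$, so $H(h,x)>1$ for all $h\geq\sqrt\delta$. The set where the first condition fails does not depend on $N$, and its measure tends to zero with $\delta$. For fixed $(s,p,z)$ with $z_1\neq0$, the second condition fails for a proportion $2\delta$ of the values of $t$, whatever $N$ is. So we can fix $\delta\leq\epsilon^2$ such that (\ref{good}) holds outside a set of measure less than $\epsilon$, for every $N$. This gives \ref{h3}.

It remains to choose $N$ and prove \ref{h4}. On $\{H=1\}$ we have $h\leq1$, hence $J\leq as_0$. By (\ref{dh}), for all large $N$ we have
\begin{equation}\label{small}
0\leq H_+\leq\tfrac14,\qquad 0\leq\partial_hH_+\leq\tfrac14\qquad\text{on }\{H=1\}.
\end{equation}

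We claim that $H_-$ is a first integral of $X_H$. The function $h+H_+$ depends only on $h$, $\mu$ and the moduli $|w_j|$. So its flow preserves these quantities, and hence $\Phi_\delta$. Near the support of $\Phi_\delta$ this function equals $h+J/(NL)$. There its flow satisfies $\dot t=1$ and $\dot\psi=1/(NL)$, so it preserves $\sigma$. Thus $h+H_+$ and $H_-$ Poisson commute, and the claim follows.

Consider a trajectory as in \ref{h4}. Along it,
$$\dot t=1+\partial_hH_++\partial_hH_-\geq1.$$
Hence $t$ increases in total by $jL$ for some integer $j\geq1$. We distinguish two cases.

\emph{Case 1: $H_-=0$ along the trajectory.} Since $H_-\geq0$, also $dH_-=0$ there. By (\ref{small}) we get $\dot t\leq5/4$ and $h=1-H_+\geq3/4$. Therefore $T\geq4L/5$, and by \ref{h1} the integral of $dH(Y)$ is at least $3L/5$.

\emph{Case 2: $H_->0$ along the trajectory.} Then $w_1\neq0$, and $\psi$ describes a loop in $\R/\Z$ of some degree $j'$. The loop described by $\sigma$ avoids $0$, because $\gamma(0)=0$. So its degree $Nj'-j$ vanishes. As $j\geq1$, we conclude that $j\geq N$. By (\ref{dh}) and (\ref{small}), $\dot t\leq5/4+M_\delta$. Moreover $s_0h-\mu_1\geq\delta$, so $h\geq\delta/s_0$. Hence the integral of $dH(Y)$ is at least
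$$\frac{\delta}{s_0}\cdot\frac{NL}{5/4+M_\delta}.$$
Since $\delta$ is already fixed, this exceeds $L/2$ for large $N$.
\end{proof}

\section{The invariant plug and the systolic ratio on spheres}\label{plugsection}
In this section we combine the two preceding lemmas into a plug, explain how to insert it, and give a first application.

\begin{prop}\label{plug}
For every $\epsilon>0$ there is a smooth function $f:D\to(0,1]$ with the following properties.
\begin{enumerate}[label=\textrm{(p\arabic*)}]
\item\label{p1} $f=1$ outside a compact subset of $D$.
\item\label{p2} The set $\{f\geq\epsilon\}$ has measure less than $\epsilon$.
\item\label{p3} The Reeb vector field of $f\beta$ projects to a vector field on $D$ without zeros, whose closed orbits have period at least $L/2$.
\end{enumerate}
\end{prop}
\begin{proof}
By \ref{h1}, Lemma \ref{dictionary} applies to the function $H$ of Lemma \ref{hamiltonian}. The resulting function $f$ does not depend on $\varphi$, so the Reeb vector field of $f\beta$ projects to $D$. The projection has no zeros since $\dot t>0$. The statements \ref{p1}, \ref{p2} and \ref{p3} now follow from \ref{h2}, \ref{h3} and \ref{h4}.
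\end{proof}

Let a torus $G$ act on a closed manifold $V$, preserving a contact form $\alpha$. An open set $U\subset V$ is called a \emph{cone of length $L$} if it is invariant under $G$ and under the Reeb flow, and if there is a proper smooth map $\Pi:U\to D$, with $D$ as in (\ref{D}), such that
\begin{enumerate}[label=\textrm{(c\arabic*)}]
\item\label{c1} $\Pi$ is $G$-invariant;
\item\label{c2} near each point of $U$ there is a map $\varphi$ to $\R^k$ such that $(\Pi,\varphi)$ are local coordinates in which $\alpha=\beta$.
\end{enumerate}

\begin{lem}\label{insert}
Let $U_1,\dots,U_l$ be disjoint cones of length $L$ in $(V,\alpha)$ and let $\epsilon>0$. Then there is a $G$-invariant contact form $\hat\alpha$ on $(V,\ker\alpha)$ whose closed Reeb orbits have period at least $\min\{\Tmin(V,\alpha),L/2\}$ and which satisfies
$$\vol(V,\hat\alpha)\leq\vol\Big(V\setminus\bigcup_jU_j,\alpha\Big)+\epsilon.$$
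\end{lem}
\begin{proof}
Let $\Pi_j:U_j\to D_j$ be the map of the $j$th cone, and let $f_j$ be given by Proposition \ref{plug} with parameter $\epsilon'$. We put $\hat\alpha:=(f_j\circ\Pi_j)\,\alpha$ on $U_j$ and $\hat\alpha:=\alpha$ elsewhere. By \ref{p1} and properness, $\hat\alpha$ differs from $\alpha$ only on compact subsets of the $U_j$. So it is a smooth contact form, and it is invariant by \ref{c1}.

The complement of $\bigcup_jU_j$ is invariant under the Reeb flow of $\alpha$, and $\hat\alpha=\alpha$ near it. Hence a closed Reeb orbit of $\hat\alpha$ is either a closed Reeb orbit of $\alpha$ or lies in one $U_j$. In the second case, by \ref{c2}, $\Pi_j$ maps it to a closed orbit of the vector field in \ref{p3}. So its period is at least $L/2$.

Since $f_j\leq1$, we have
$$\vol(U_j,\hat\alpha)\leq(\epsilon')^{n+1}\vol(U_j,\alpha)+\vol\big(\Pi_j^{-1}\{f_j\geq\epsilon'\},\alpha\big).$$
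The map $\Pi_j$ is a submersion. So it pushes the contact volume forward to a finite measure that is absolutely continuous with respect to Lebesgue measure. By \ref{p2}, the right hand side tends to zero with $\epsilon'$.
\end{proof}

For our first application we consider the sphere $S^{2n+1}=\{\pi|z|^2=1\}\subset\C^{n+1}$, with coordinates $(z_0,\dots,z_n)$. We equip it with the restriction $\alpha_0$ of $\lambda_0$ and with the contact structure $\xi_{\rm st}=\ker\alpha_0$. All Reeb orbits of $\alpha_0$ have period $1$.

\begin{thm}\label{firstexample}
Let $n\geq2$ and let the circle act on $S^{2n+1}$ with weights $(1,\dots,1,0)$. For every $C>0$ there is an invariant contact form $\alpha$ on $(S^{2n+1},\xi_{\rm st})$ with $\rho(S^{2n+1},\alpha)\geq C$.
\end{thm}
\begin{proof}
We take $k=1$ and $L=s_0=a=1$. The map
$$(t,s,\zeta,\varphi)\mapsto e^{2\pi it}\Big(\sqrt s\,e^{2\pi i\varphi}\Big(\zeta,\sqrt{\tfrac1\pi-|\zeta|^2}\Big),\ \sqrt{\tfrac{1-s}{\pi}}\Big)$$
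is a diffeomorphism from $D\times\R/\Z$ onto $U=\{z_{n-1}z_n\neq0\}$. It pulls $\alpha_0$ back to $dt+s(d\varphi+\lambda_0)$, and the circle acts by translation in $\varphi$. So $U$ is a cone of length $1$ and of full measure. Lemma \ref{insert} gives invariant contact forms with $\Tmin\geq1/2$ and arbitrarily small volume.
\end{proof}

\section{Invariant contact forms with arbitrarily large systolic ratio}\label{links}
In this section we prove the main theorem. We first describe the manifolds under consideration, and then we fill them with cones.

\subsection{Links and invariant monomials}
Let $c_1,\dots,c_r$ be positive integers. Let $A\subset\C^r$ be an algebraic subset of complex dimension $n+1$ that is invariant under the weighted action
$$\zeta\cdot(z_1,\dots,z_r)=(\zeta^{c_1}z_1,\dots,\zeta^{c_r}z_r),\qquad\zeta\in\C^*.$$
We assume that $A\setminus\{0\}$ is smooth and connected. The orbits of the positive real numbers cross the unit sphere once and transversely. So the \emph{link}
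$$V:=A\cap\{|z|=1\}$$
is a closed connected real analytic manifold of dimension $2n+1$. It carries the contact structure $\xi=TV\cap iTV=\ker\lambda_0|_{TV}$.

Let $R$ generate the action of $\zeta=e^{2\pi i\tau}$ on $V$. Then $\lambda_0(R)=\pi\sum c_j|z_j|^2>0$, and we put
$$\alpha:=\frac{\lambda_0|_{TV}}{\lambda_0(R)}.$$
The vector field $R$ preserves $\alpha$ and satisfies $\alpha(R)=1$, so it is the Reeb vector field of $\alpha$. We also note that
\begin{equation}\label{levi}
d\alpha(v,iv)>0\qquad\text{for all }v\in\xi\setminus\{0\}.
\end{equation}

We say that a torus $G=\R^k/\Z^k$ \emph{acts linearly} on $V$ if it acts on $\C^r$ by diagonal unitary matrices, preserving $A$, and the action on $V$ is effective. Such an action preserves $\alpha$ and commutes with its Reeb flow.

\begin{lem}\label{monomial}
Let $G$ act linearly on $V$, and assume that no circle subgroup is transverse. Then there is a non-constant $G$-invariant monomial $g$ whose zero set in $V$ has measure zero.
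\end{lem}
\begin{proof}
We discard the coordinates that vanish identically on $A$. Let $u_j\in\Z^k$ be the weight of $G$ on the coordinate $z_j$. If $X$ is the generator associated with $v\in\Z^k$, then
$$\alpha(X)=\frac{\sum_j\langle u_j,v\rangle|z_j|^2}{\sum_jc_j|z_j|^2}.$$
By assumption, there is therefore no $v\in\Z^k$ with $\langle u_j,v\rangle>0$ for all $j$. By Gordan's theorem of the alternative, there are integers $m_j\geq0$, not all zero, with $\sum m_ju_j=0$. The monomial $g=\prod z_j^{m_j}$ is $G$-invariant. It is a product of non-zero holomorphic functions on the connected complex manifold $A\setminus\{0\}$, so it does not vanish identically there. By homogeneity it does not vanish identically on $V$. As $|g|^2$ is real analytic on $V$, its zero set has measure zero.
\end{proof}

\subsection{Filling the link with cones}
\begin{prop}\label{cones}
Let $G$ be a torus of dimension $1\leq k\leq n-1$ that acts linearly on $V$ and has no transverse circle subgroup. Then there is $L>0$ with the following property. For every $\epsilon>0$ there are disjoint cones $U_1,\dots,U_l$ of length $L$ in $(V,\alpha)$ with
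$$\vol\Big(V\setminus\bigcup_jU_j,\alpha\Big)<\epsilon.$$
\end{prop}
\begin{proof}
We take the monomial $g=\prod z_j^{m_j}$ of Lemma \ref{monomial} and put $d:=\sum m_jc_j>0$ and $L:=1/d$. On $V^*:=V\setminus\{g=0\}$ we write
$$g=|g|\,e^{2\pi idt},\qquad t\in\R/L\Z.$$
The functions $|g|$ and $t$ are $G$-invariant, $|g|$ is invariant under the Reeb flow, and $dt(R)=1$. Let $X_1,\dots,X_k$ generate the action of $G$. Let $\hat G$ be the torus of diffeomorphisms of $V$ generated by $G$ and the Reeb flow. It has dimension $k+1$, since $dt(X_i)=0$ and $dt(R)=1$.

\emph{Step 1: a Liouville flow.} On $V^*$ we put $\lambda:=\alpha-dt$. Then $\lambda(R)=0$ and $d\lambda=d\alpha$. Hence $\lambda\wedge(d\lambda)^n=0$, and the contact volume form is $dt\wedge(d\lambda)^n$. As $d\lambda$ is non-degenerate on $\ker dt$, there is a unique vector field $Z$ on $V^*$ with
$$dt(Z)=0,\qquad\imath_Zd\lambda=\lambda.$$
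It is $\hat G$-invariant and satisfies $\lambda(Z)=0$ and $L_Z\lambda=\lambda$. So its flow $Z^\tau$ multiplies the contact volume by $e^{n\tau}$. It multiplies the functions
$$K_i:=\alpha(X_i)=\lambda(X_i)$$
by $e^\tau$.

We claim that $d|g|(Z)\leq0$, with strict inequality at every regular point of $|g|$. Let $Z_0\in\xi$ be the projection of $Z$ along $R$. For $v\in\xi$ we have $d\alpha(Z_0,v)=\lambda(v)=-dt(v)$. Since $g$ is holomorphic,
\begin{equation}\label{CR}
d\log|g|(v)=2\pi d\cdot dt(iv)\qquad\text{for }v\in\xi.
\end{equation}
Using that $|g|$ is invariant under $R$, we get
$$d\log|g|(Z)=d\log|g|(Z_0)=-2\pi d\cdot d\alpha(Z_0,iZ_0).$$
By (\ref{levi}) this is negative unless $Z_0=0$. If $Z_0=0$, then $dt$ vanishes on $\xi$. By (\ref{CR}), $d|g|$ then vanishes on $\xi$, and it also vanishes on $R$. This proves the claim.

Let $\epsilon'>0$. By Sard's theorem and Lemma \ref{monomial}, there is a regular value $\kappa>0$ of $|g|$ such that the complement of
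$$W:=\{|g|\geq\kappa\}$$
has volume less than $\epsilon'$. The set $W$ is compact, and $Z$ points strictly outwards along $M:=\partial W$. So the backward flow of $Z$ is complete on $W$, and
$$\Psi:(-\infty,0]\times M\to W,\qquad\Psi(\tau,y)=Z^\tau(y)$$
is a diffeomorphism onto its image. A point of $W$ outside this image stays in $W$ for all positive times. It thus belongs to $Z^\tau(W)$ for every $\tau\leq0$. The volume of $Z^\tau(W)$ tends to zero as $\tau\to-\infty$, so the image of $\Psi$ has full measure in $W$. In the coordinates $\Psi$, the volume is the product of $e^{n\tau}d\tau$ and the finite measure on $M$ defined by
\begin{equation}\label{volM}
n\,dt\wedge\lambda\wedge(d\lambda)^{n-1}=-\imath_Z\big(dt\wedge(d\lambda)^n\big).
\end{equation}

\emph{Step 2: charts on the boundary.} The torus $\hat G$ acts effectively on the connected manifold $V$, so it acts freely on an open set of full measure. The real analytic function $K_1$ is not identically zero, as we saw in Section 2, so its zero set has measure zero. Both conditions are preserved by the flow of $Z$. By Fubini's theorem, the open set
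$$M':=\{y\in M\,|\,\hat G\text{ acts freely at }y\text{ and }K_1(y)\neq0\}$$
has full measure in $M$. The quotient $Q:=M'/\hat G$ is a manifold of dimension $2n-k-1$.

On $M'$ we consider the $\hat G$-invariant form and functions
$$\eta:=\lambda/|K_1|,\qquad p_i:=\eta(X_i)\quad(i=2,\dots,k).$$
Since $\eta(R)=0$ and $\eta(X_1)=\pm1$, invariance gives
$$\imath_Rd\eta=\imath_{X_1}d\eta=0,\qquad\imath_{X_i}d\eta=-dp_i\quad(i\geq2).$$
By (\ref{volM}), $dt\wedge\eta\wedge(d\eta)^{n-1}$ is a volume form on $M'$. So the kernel of $d\eta$ is spanned by $R$ and $X_1$. Near a point $y\in M'$, the form $d\eta$ therefore descends to a symplectic form on the local leaf space of this kernel, which has dimension $2n-2$. There the functions $p_2,\dots,p_k$ Poisson commute. Their Hamiltonian vector fields are the projections of $X_2,\dots,X_k$, which are linearly independent.

By the Carath\'eodory--Jacobi--Lie theorem \cite{LM}, independent commuting functions extend locally to a system of Darboux coordinates. So there are coordinates $(p_i,\varphi_i)_{i\geq2}$ and $z\in\C^{n-k}$ on the leaf space with
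$$d\eta=\sum_{i\geq2}dp_i\wedge d\varphi_i+d\lambda_0(z).$$
Here $X_i$ projects to $\partial_{\varphi_i}$ for $i\geq2$. So $(p_2,\dots,p_k,z)$ are constant along the local orbits of $\hat G$, and they form a chart of $Q$ near the orbit of $y$. We put $p_1:=1$. By the Poincar\'e lemma, there is a function $\varphi_1$ near $y$ with
\begin{equation}\label{eta}
\eta=p\cdot d\varphi+\lambda_0(z).
\end{equation}
We shrink the chart so that each of its orbits meets the neighbourhood on which (\ref{eta}) holds. By $\hat G$-invariance, a formula (\ref{eta}) then holds near every point over the chart, with suitable local functions $\varphi$. A translation in $z$ changes $\lambda_0$ by an exact form, which can be absorbed in $d\varphi_1$.

A \emph{box} is a subset of $Q$ of the form $\Delta\times\mathbb{B}$ in such a chart, after a translation in $z$, with compact closure in the chart. Each point of $Q$ lies in arbitrarily small boxes of bounded eccentricity. By the Vitali covering theorem, there are disjoint boxes $E_1,\dots,E_l$ such that
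\begin{itemize}
\item their preimages in $M'$ cover all but a fraction $\epsilon'$ of the measure of $M$;
\item $\sup_{E_j}|K_1|\leq(1+\epsilon')\,s_j$, where $s_j:=\inf_{E_j}|K_1|>0$.
\end{itemize}

\emph{Step 3: the cones.} Let $M_j\subset M'$ be the preimage of $E_j$. We define
$$U_j:=\{\Psi(\tau,y)\,|\,y\in M_j,\ e^\tau|K_1(y)|<s_j\}.$$
The inequality forces $\tau<0$. So the sets $U_j$ are open in $V$, disjoint and $\hat G$-invariant. On $U_j$ we put $s:=|K_1|$, and we extend $p$ and $z$ to be constant along $Z$. We obtain a $G$-invariant map
$$\Pi_j:=(t,s,p,z):U_j\to\R/L\Z\times(0,s_j)\times E_j.$$
It is proper, since over a compact set $\tau$ is bounded and $y$ stays in a compact subset of $M_j$.

The form $\lambda/s$ is invariant under the flow of $Z$ and vanishes on $Z$. Hence it is the pull-back of $\eta$ under the projection $U_j\to M_j$ along $Z$. By (\ref{eta}), near each point of $U_j$ we have
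$$\alpha=dt+\lambda=dt+s\,(p\cdot d\varphi+\lambda_0(z)).$$
Thus $\alpha$ is the pull-back of $\beta$ by $(\Pi_j,\varphi)$. Both are contact forms in dimension $2n+1$, so $(\Pi_j,\varphi)$ is a local diffeomorphism. This shows that $U_j$ is a cone of length $L$.

Finally, over $y\in M_j$ the set $U_j$ contains the fraction $(s_j/|K_1(y)|)^n\geq(1+\epsilon')^{-n}$ of the mass of $e^{n\tau}d\tau$ on $(-\infty,0]$. Therefore
$$\vol\Big(\bigcup_jU_j,\alpha\Big)\geq\frac{1-\epsilon'}{(1+\epsilon')^n}\,\big(\vol(V,\alpha)-\epsilon'\big).$$
Taking $\epsilon'$ small enough completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $(V,\xi)$ be a link of dimension $2n+1$ as above, and let a torus $G$ of dimension $1\leq k\leq n-1$ act linearly on $V$. Then the systolic ratio is bounded on the $G$-invariant contact forms on $(V,\xi)$ if and only if some circle subgroup of $G$ is transverse to $\xi$.
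\end{thm}
\begin{proof}
If some circle subgroup is transverse, Proposition \ref{transverse} gives a bound. Assume that there is no such subgroup, and let $L$ be given by Proposition \ref{cones}. The number
$$T:=\min\{\Tmin(V,\alpha),L/2\}$$
is positive. For any $\epsilon>0$, Proposition \ref{cones} and Lemma \ref{insert} give a $G$-invariant contact form $\hat\alpha$ on $(V,\xi)$ with $\Tmin(V,\hat\alpha)\geq T$ and $\vol(V,\hat\alpha)\leq2\epsilon$. Hence
$$\rho(V,\hat\alpha)\geq\frac{T^{n+1}}{2\epsilon},$$
and $T$ does not depend on $\epsilon$.
\end{proof}

\begin{cor}\label{spheres}
Let $n\geq2$ and let the circle act on $(S^{2n+1},\xi_{\rm st})$ with integer weights $(u_0,\dots,u_n)\neq0$. Then the systolic ratio is bounded on invariant contact forms if and only if the weights are all positive or all negative. In particular, the Hopf bundle $S^{2n+1}\to\C P^n$ carries invariant contact forms with arbitrarily large systolic ratio.
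\end{cor}
\begin{proof}
We may divide the weights by their greatest common divisor, so that the action is effective. It is transverse exactly when $\sum u_j|z_j|^2$ has no zero on the sphere. So the first statement is Theorem \ref{main} with $A=\C^{n+1}$. For the second one we take the weights $(1,\dots,1,-1)$. Complex conjugation of the last coordinate turns this action into the Hopf action.
\end{proof}

For $n=1$ the last statement is false by \cite{vialaret}. Thus five is the least dimension in which the Hopf bundle has no systolic inequality for invariant contact forms.

\end{document}
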